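\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[matrix,arrow]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mthm}{Theorem}

\numberwithin{equation}{section}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\charact}{\operatorname{char}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\hP}{\widehat{P}}

\begin{document}

\title[Socle deformations of preprojective algebras]
{A short proof of the classification of socle deformed preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Bia\l kowski's classification of the
self-injective algebras socle equivalent to preprojective algebras of
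generalized Dynkin type. One change of arrows, independent of the type,
reduces the problem to a vector space of dimension at most one.
We also correct the classification in type $\bA_3$, where a Brauer tree
algebra has to be added to the list.
\end{abstract}

\maketitle

\section*{Introduction and the main results}

We work over an algebraically closed field $K$. Self-injective algebras
are assumed to be finite-dimensional, basic and indecomposable, modules
are right modules, and paths are composed from left to right.
A \emph{symmetrizing form} on an algebra is a linear form which vanishes
on all commutators $uv-vu$ and on no non-zero right ideal. An algebra
with such a form is \emph{symmetric}, and a self-injective algebra with
trivial Nakayama permutation is \emph{weakly symmetric}.
Self-injective algebras $A$ and $A'$ are \emph{socle equivalent} when
$A/\soc A\cong A'/\soc A'$.

The preprojective algebras $P(\Delta)$ go back to Gelfand and Ponomarev
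\cite{GP}. They are self-injective when $\Delta$ is one of the
generalized Dynkin graphs $\bA_n$, $\bD_n$, $\bE_6$, $\bE_7$, $\bE_8$,
$\bL_n$. Bia\l kowski, Erdmann and Skowro\'nski introduced deformations of
these algebras and proved them periodic in \cite{BES1}, and classified
those of type $\bL_n$ in \cite{BES2}. Bia\l kowski \cite{Bi} then
classified the algebras socle equivalent to $P(\Delta)$, in terms of
certain deformations $P^*(\Delta)$ whose definition we recall in
Section~\ref{sec:prelim}. Our purpose is to give a simpler proof of his
theorem.

The statement needs one correction. Let $B$ be the algebra given by
\[
\xymatrix{
0 \ar@<.5ex>[r]^{a_0} & 1 \ar@<.5ex>[l]^{\bar a_0} \ar@<.5ex>[r]^{a_1}
& 2 \ar@<.5ex>[l]^{\bar a_1}
},
\qquad
a_0a_1=\bar a_1\bar a_0=\bar a_0a_0+a_1\bar a_1=0 .
\]
This is the Brauer tree algebra of a line with three edges and no
exceptional vertex. It is symmetric, and its socle has the basis
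$a_0\bar a_0$, $\bar a_0a_0$, $\bar a_1a_1$. Modulo their socles, both $B$
and $P(\bA_3)$ become the radical square zero algebra of this quiver.
They are not isomorphic, since $P(\bA_3)$ is not weakly symmetric.
The algebra $B$ is missing from \cite[Theorem~1]{Bi}. The following is
that theorem with $B$ added, and with no other change.

\begin{mthm}\label{thm:main}
For a self-injective $K$-algebra $\Lambda$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\Lambda$ is socle equivalent, but not isomorphic, to a
preprojective algebra of generalized Dynkin type.
\item Either $\Lambda\cong B$, or $\charact K=2$ and
$\Lambda\cong P^*(\Delta)$, where $\Delta$ is one of
$\bD_{2m}$ $(m\geq2)$, $\bE_7$, $\bE_8$, $\bL_n$ $(n\geq2)$.
\end{enumerate}
\end{mthm}

The same argument also recovers \cite[Theorem~2]{Bi}.

\begin{mthm}\label{thm:sym}
All algebras listed in Theorem~\ref{thm:main} are weakly symmetric.
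The symmetric ones are $B$ and the algebras $P^*(\bL_n)$.
\end{mthm}

The proof in \cite{Bi} treats seven families of graphs separately,
constructing isomorphisms and checking them relation by relation. It
relies on long identities in types $\bE_7$ and $\bE_8$, on the
classification in type $\bL_n$ from \cite{BES1,BES2}, and on the Nakayama
automorphism computed in \cite{BBK}. We use only two standard facts, both
about the undeformed algebra: the position of its socle, and the
presentation of its corner at the branch vertex or the loop.

Apart from four small graphs, a socle deformation is described by an
element $w$ of the span $S$ of the longest non-zero cycles of $P(\Delta)$.
A change of arrows moves $w$ by any element of the subspace $T$ spanned by
the sums of a cycle and its rotation through one arrow. Since $\Delta$ is
connected, $S/T$ has dimension at most one, and it vanishes if the
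Nakayama permutation is non-trivial. In the remaining cases a short
calculation shows that $S/T$ is annihilated by $2$, and a count of edges
shows that it is non-zero in characteristic $2$.

Several ingredients come from earlier work. The changes and rescalings of
arrows are the general form of those in \cite{Bi}, and the reason why
$P^*(\Delta)$ is not symmetric in Dynkin type is taken from
\cite[Section~6]{Bi}. In type $\bL_n$ we use squares modulo commutators,
an idea of K\"ulshammer which Holm and Zimmermann applied to these
algebras in \cite{HZ}. In Dynkin type $S/T$ is, after a change of signs,
the top degree part of the zeroth Hochschild homology of $P(\Delta)$.
This homology was studied in \cite{MOV,Sch}, and Kaplan \cite{Ka} used it
to distinguish additive from multiplicative preprojective algebras.
We do not need these computations.

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:pres} we
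find presentations of the algebras socle equivalent to $P(\Delta)$, and in
Section~\ref{sec:red} we reduce them to $P(\Delta)$ and $P^*(\Delta)$.
Section~\ref{sec:two} separates these two algebras in characteristic $2$.
Section~\ref{sec:last} deals with the four small graphs and concludes the
proofs. Basic facts on self-injective algebras can be found in \cite{SY}.

\section{Preprojective algebras of generalized Dynkin type}
\label{sec:prelim}

Let $\Delta$ be a generalized Dynkin graph with vertices $0,\dots,n-1$.
Its double quiver $Q$ has arrows $a_i\colon i\to i+1$ for
$0\leq i\leq n-2$, except that $a_0$ ends at $2$ in type $\bD_n$ and at
$3$ in type $\bE_n$. It also has the reverse arrows $\bar a_i$ and, in
type $\bL_n$, a loop $\varepsilon=\bar\varepsilon$ at $0$. We put
$\bar{\bar a}=a$ and
\[
\rho=\sum_{a\in Q_1}a\bar a,\qquad \rho_i=e_i\rho e_i,\qquad
I=(\rho),\qquad P=P(\Delta)=KQ/I .
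\]
We write $J$ for the ideal generated by the arrows, in $KQ$ or in any
quotient of it. The algebra $P=\bigoplus_kP_k$ is graded by path length.
Define $d$ by the table
\[
\begin{array}{c|cccccc}
\Delta&\bA_n&\bD_n&\bE_6&\bE_7&\bE_8&\bL_n\\ \hline
d&n-1&2n-4&10&16&28&2n-1
\end{array}
\]
The first standard fact we need is the following.

\begin{enumerate}
\item[(P1)] $P$ is self-injective, $\soc P=P_d$, and $P_k=0$ for $k>d$.
Thus $e_iP_d=e_iP_de_{\nu(i)}$ is one-dimensional, where $\nu$ is the
Nakayama permutation. This permutation is trivial exactly for
$\bA_1$, $\bD_{2m}$, $\bE_7$, $\bE_8$ and $\bL_n$.
\end{enumerate}
For Dynkin graphs see \cite[Section~4]{BBK}. Type $\bL_n$ follows by
lifting paths to type $\bA_{2n}$. Indeed, the Nakayama permutation of
$P(\bA_{2n})$ is the reflection of the graph, which acts freely on the
bound quiver with quotient the bound quiver of $P(\bL_n)$.

We call $\Delta$ \emph{special} if $d\geq3$ and $\nu$ is trivial. The
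special graphs are precisely those in Theorem~\ref{thm:main}(ii). For each
of them we fix a vertex $c$, an element $g$, and a cycle $\omega$ of
length $d$ at $c$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\Delta&c&\text{cycles at $c$}&g&\omega\\ \hline
\bD_{2m}&2&x=\bar a_0a_0,\ y=\bar a_1a_1&(x+y)^{2m-2}&(xy)^{m-1}\\
\bE_7&3&x=\bar a_0a_0,\ y=\bar a_2a_2&(x+y)^{4}&(xy)^{4}\\
\bE_8&3&x=\bar a_0a_0,\ y=\bar a_2a_2&(x+y)^{5}&(xy)^{7}\\
\bL_n&0&\varepsilon&\varepsilon^{2n}&\varepsilon^{2n-1}
\end{array}
\]
In this notation the algebras of \cite{Bi} are
\[
P^*=P^*(\Delta)=KQ/(\rho+\omega,\,g).
\]
The second standard fact is the one underlying the definition of deformed
preprojective algebras (see \cite{BES1,ESk}).

\begin{enumerate}
\item[(P2)] For special $\Delta$ of type $\bD$, $\bE$ or $\bL$, the
algebra $e_cPe_c$ has, respectively, the presentation
\[
K\langle x,y\rangle/(x^2,y^2,g),\qquad
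K\langle x,y\rangle/(x^2,y^3,g),\qquad
K[\varepsilon]/(g).
\]
\end{enumerate}

Finally, put $S_i=e_iP_de_i$ and $S=\bigoplus_iS_i$. By (P1), $S_i$ is
one-dimensional if $\nu(i)=i$, and is zero otherwise.

\section{Presentations of socle equivalent algebras}
\label{sec:pres}

For $d\geq3$ consider the graded algebra
\[
\hP=KQ/(JI+IJ).
\]
The ideal $JI+IJ$ is the part of $I$ in degrees at least $3$. Hence the
$\rho_i$ form a basis of the kernel of $\hP\to P$, and we may identify
$\hP_k$ with $P_k$ for $k\geq3$. In $\hP$, the ideal $J$ annihilates $P_d$
and the $\rho_i$ on both sides. For $w=\sum_iw_i$ with $w_i\in S_i$, let
\[
P^w=\hP/(\rho+w),
\]
so that $P^0=P$. The ideal $(\rho+w)$ is spanned by the elements
$\rho_i+w_i$. Their components of degree $2$ are linearly independent, and
therefore
\begin{equation}\label{eq:flat}
(\rho+w)\cap\hP_{\geq3}=0,\qquad \dim P^w=\dim P .
\end{equation}
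We show that these algebras are the ones to be classified.

\begin{prop}\label{prop:pres}
Let $d\geq3$.
\begin{enumerate}[(i)]
\item Each $P^w$ is self-injective with socle $P_d$, and is socle
equivalent to $P$.
\item Every self-injective algebra socle equivalent to $P$ is isomorphic
to some $P^w$.
\item If $\Delta$ is special, then $P^*=P^\omega$.
\end{enumerate}
\end{prop}

We start with a lemma which also applies to small $d$.

\begin{lem}\label{lem:lift}
Let $d\geq1$, and let $A$ be self-injective and socle equivalent to $P$.
Then $\dim A=\dim P$ and $\soc A=\rad^dA$. If $d\geq2$, there is a
surjective homomorphism $\pi\colon KQ\to A$ with $\pi(J)=\rad A$ which
lifts $KQ\to P/P_d\cong A/\soc A$.
\end{lem}

\begin{proof}
As $A$ is indecomposable, self-injective and not simple, we have
$\soc A\subseteq\rad A$. So the $e_i$ lift to a complete set of primitive
orthogonal idempotents of $A$. Each $\soc(e_iA)$ is one-dimensional, whence
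$\dim A=\dim P$. The module $e_iA/\soc(e_iA)$ has Loewy length $d$, so
$0\neq e_i\rad^dA\subseteq\soc(e_iA)$. This gives $\soc A=\rad^dA$.
For $d\geq2$, lift each arrow $i\to j$ to $e_iAe_j$. The resulting
homomorphism is surjective because $\soc A\subseteq\rad^2A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pres}]
(i) Let $u\in\hP$ satisfy $uJ\subseteq(\rho+w)$, and let $u'$ be its image
in $P$. Then $u'J\subseteq P_d$, so $u'\in P_{\geq d-1}$ by (P1). Hence
$u\in\hP_{\geq2}$, and \eqref{eq:flat} gives $uJ=0$. Thus $u'\in P_d$,
that is, $u\in P_d+(\rho+w)$. It follows that the right socle of $P^w$ is
$P_d$, and clearly $P^w/P_d=P/P_d$. This socle contains each simple module
once. So $P^w$ embeds in the injective module $\Hom_K(P^w,K)$, and the two
have the same dimension.

(ii) Take $A$ and $\pi$ as in Lemma~\ref{lem:lift}. Since
$\pi(I)\subseteq\soc A$, the map $\pi$ factors through $\hP$, and it sends
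$\hP_d=P_d$ onto $\rad^dA=\soc A$. Therefore $\pi(\rho_i)=-\pi(w_i)$ for
some $w_i\in S_i$. We obtain a surjection $P^w\to A$ between algebras of
the same dimension.

(iii) The element $g$ is homogeneous of degree at least $3$ and vanishes
in $P$, so it vanishes in $\hP$. It remains to show that $J^{d+1}=0$ in
$P^*$, since then $J$ annihilates $\rho=-\omega$ on both sides.
In $KQ$, a path of length $d+1$ is a linear combination of elements
$u\rho v$, where $u,v$ are paths of total length $d-1$. So in $P^*$ we
have $J^{d+1}\subseteq J^{2d-1}\subseteq J^{d+2}$, and we need only know
that $J$ is nilpotent in $P^*$.

This is implicit in the definition of $P^*$ as a bound quiver algebra, but
we check it. If a cycle at $c$ steps away from $c$ at a vertex $i\neq c$
and returns at once, then $\rho_i$ replaces this detour, up to sign, by
the detour towards $c$. So $e_cJe_c$ is generated by the cycles of length
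at most $2$. The relation at $c$ eliminates one of them, leaving the
generators in (P2), which still satisfy the relations in (P2). Hence
$e_cJe_c$ is nilpotent in $P^*$. Also $J^{d+1}\subseteq P^*e_cP^*$,
because $P^*/(e_c)=P/(e_c)$. Consequently
$J^{(d+2)N}\subseteq P^*(e_cJe_c)^{N-1}P^*=0$ for large $N$.
\end{proof}

\section{Reduction to the canonical deformation}
\label{sec:red}

Here we assume $d\geq3$ and establish the following.

\begin{prop}\label{prop:red}
Let $w\in S$. If $\Delta$ is special and $\charact K=2$, then $P^w$ is
isomorphic to $P$ or to $P^*$. In all other cases $P^w\cong P$.
\end{prop}

For an arrow $b\colon i\to j$ put
\[
T_b=\{bu+ub : u\in e_jP_{d-1}e_i\}\subseteq S,
\qquad\text{and let}\qquad T=\sum_{b\in Q_1}T_b .
\]
We write $\equiv$ for congruence modulo $T$. If $uv$ is a cycle of length
$d$ and the path $u$ has length $l$, then moving one arrow at a time gives
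\begin{equation}\label{eq:rot}
uv\equiv(-1)^l\,vu .
\end{equation}
The proposition rests on three lemmas.

\begin{lem}\label{lem:change}
For $w\in S$, $t\in T$ and $\lambda\in K\setminus\{0\}$ we have
$P^w\cong P^{\lambda w+t}$.
\end{lem}

\begin{proof}
Choose $\mu$ with $\mu^{d-2}=\lambda$. Multiplication of all arrows by
$\mu$ is an automorphism of $\hP$ which sends $\rho+w$ to
$\mu^2(\rho+\lambda w)$. So we may assume $\lambda=1$.

Write $t=\sum_a(\bar au_a+u_a\bar a)$, where $u_a\in\hP_{d-1}$ has the
same source and target as the arrow $a$. Define
$\theta\colon KQ\to\hP$ by $\theta(e_i)=e_i$ and $\theta(a)=a+u_a$.
As $2d-2>d$, we have
\[
\theta(\rho)=\sum_a(a+u_a)(\bar a+u_{\bar a})=\rho+t .
\]
This element is annihilated by $J$ on both sides, so $\theta$ induces an
endomorphism of $\hP$. Since $u_a\in J^2$, it is an automorphism and fixes
$\hP_d$ pointwise. It therefore sends $\rho+w$ to $\rho+w+t$.
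\end{proof}

\begin{lem}\label{lem:move}
For every vertex $j$ we have $S=S_j+T$.
\end{lem}

\begin{proof}
Let $b\colon i\to j$ be an arrow. The non-zero submodule $bP$ of $e_iP$
contains the simple socle $e_iP_d$. So each element of $S_i$ equals $bu$
for some $u\in e_jP_{d-1}e_i$, and $bu\equiv-ub\in S_j$. Thus
$S_i\subseteq S_j+T$. The lemma follows, as $Q$ contains a path from any
vertex to any other.
\end{proof}

\begin{lem}\label{lem:omega}
If $\Delta$ is special, then $S_c=K\omega$ and $2\omega\in T$.
\end{lem}

\begin{proof}
We compute in $P$, using (P2) and \eqref{eq:rot}.
In type $\bL_n$, the space $S_c$ is spanned by $\omega=\varepsilon^d$, and
rotation through one arrow gives $\omega\equiv-\omega$.
In type $\bD_{2m}$, it is spanned by $\omega=(xy)^{m-1}$ and $(yx)^{m-1}$.
These two elements are congruent, and their sum is $g=0$.

In types $\bE_7$ and $\bE_8$ we have $\omega=(xy)^k$ and $d=4k$, with $k=4$
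or $7$. We pass to the vertex $0$ and put
\[
p=a_0y\bar a_0,\qquad q=a_0y^2\bar a_0 ,
\]
of degrees $4$ and $6$. Since $x=\bar a_0a_0$, we have
\[
a_0\,y^{j_1}xy^{j_2}x\cdots xy^{j_r}\,\bar a_0
=(a_0y^{j_1}\bar a_0)\cdots(a_0y^{j_r}\bar a_0),
\]
and $a_0y^j\bar a_0=0$ unless $j$ is $1$ or $2$. Hence $p$ and $q$
generate $e_0Pe_0$, and $a_0(x+y)^N\bar a_0$ is the sum of all words in
$p,q$ of degree $2N+2$. In both types $(x+y)^5=0$, so $N=5,6,7$ give
\[
p^3+q^2=0,\qquad p^2q+pqp+qp^2=0,\qquad p^4+pq^2+qpq+q^2p=0 .
\]
The first and third equations yield $q^2=-p^3$ and $qpq=p^4$. Multiplying
the second by $p^jq$ on the right, we get by induction
\[
qp^jq=\gamma_jp^{j+3},\qquad
(\gamma_0,\gamma_1,\gamma_2,\dots)=(-1,1,0,-1,1,0,\dots).
\]
A word of degree $4k$ contains $q$ an even number of times, so it is a
scalar multiple of $p^k$. As $S_0\neq0$, this shows $p^k\neq0$.
Moreover $\gamma_{k-3}=1$, so
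\[
p^k=qp^{k-3}q\equiv p^{k-3}q^2=-p^k .
\]
Now $u=a_0(yx)^{k-1}y$ satisfies $u\bar a_0=p^k$ and $\bar a_0u=\omega$.
Thus $2\omega\equiv-2p^k\equiv0$. Finally, $u$ is non-zero of degree $d-1$,
so it lies outside the socle and $Ju\neq0$. The only arrow ending at $0$
is $\bar a_0$. Hence $\omega\neq0$, and $\omega$ spans $S_c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
If $\Delta$ is not special, then some $S_j$ is zero, and $S=T$ by
Lemma~\ref{lem:move}. If $\Delta$ is special, then
Lemmas~\ref{lem:move} and~\ref{lem:omega} give $S=K\omega+T$, and even
$S=T$ when $\charact K\neq2$. Now apply Lemma~\ref{lem:change}, recalling
that $P^0=P$ and $P^\omega=P^*$.
\end{proof}

\section{Socle deformations in characteristic $2$}
\label{sec:two}

In this section $\Delta$ is special and $\charact K=2$. In particular
$S=P_d$, and the lines $S_i$ are the minimal right ideals of both $P$
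and $P^*$.

\begin{prop}\label{prop:two}
The algebras $P$ and $P^*$ are not isomorphic. Moreover, $P^*$ is
symmetric if and only if $\Delta=\bL_n$.
\end{prop}

We first construct a linear form on $P$.

\begin{lem}\label{lem:form}
The algebra $P$ has a symmetrizing form $\varphi$ which vanishes in all
degrees other than $d$.
\end{lem}

\begin{proof}
Let $b\colon i\to j$ be an arrow and $0\neq u\in e_jP_{d-1}e_i$. By (P1),
$ub'\neq0$ for some arrow $b'$. Since $ub'\in e_jP_d=S_j$, this arrow goes
from $i$ to $j$, so $b'=b$. Thus $u\mapsto ub$ embeds $e_jP_{d-1}e_i$ in
$S_j$, and $\dim T_b\leq1$.

The anti-automorphism of $KQ$ given by $e_i\mapsto e_i$ and
$a\mapsto\bar a$ fixes $\rho$. It therefore acts on $P$, sending $T_b$ to
$T_{\bar b}$. On each line $S_i$ it is an involution, hence the identity,
as $\charact K=2$. So $T_b=T_{\bar b}$. In type $\bL_n$ we also have
$T_\varepsilon=0$, because $e_0Pe_0$ is commutative. The graph $\Delta$
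has $n-1$ edges which are not loops, and so
\[
\dim T\leq n-1<n=\dim S .
\]

Choose a non-zero linear form $\varphi$ on $P$ which vanishes on $T$ and
in all degrees other than $d$. It vanishes on every path which is not a
cycle of length $d$, so by \eqref{eq:rot} it vanishes on commutators.
By Lemma~\ref{lem:move} it is non-zero on every $S_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
For an algebra $A$, let $C(A)$ be the linear span of all commutators if
$\Delta$ is a Dynkin graph, and of all commutators and all squares if
$\Delta=\bL_n$. We claim that $\varphi$ vanishes on $C(P)$. Only the
squares in type $\bL_n$ need attention. If $u$ has homogeneous components
$u_k$, then $u^2-\sum_ku_k^2$ is a sum of commutators, and
$\varphi(u_k^2)=0$ because $d=2n-1$ is odd. This proves the claim, so
$C(P)$ contains no non-zero right ideal.

In $P^*$, on the other hand,
\[
\omega=\rho=\sum_i(a_i\bar a_i-\bar a_ia_i)+\varepsilon^2 ,
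\]
where the last term occurs only in type $\bL_n$. So $C(P^*)$ contains the
non-zero ideal $K\omega=S_c$. Hence $P^*\not\cong P$, and in Dynkin type
$P^*$ has no symmetrizing form.

In type $\bL_n$, scale $\varphi$ so that $\varphi(\omega)=1$, and regard it
as a form on $\hP$. Let $\kappa\colon\hP\to K$ take the coefficient of the
path $\varepsilon^2$. This is well defined since $\hP$ has no relations in
degree $2$, and it vanishes on commutators since $\varepsilon^2$ is its own
only rotation. The form $\varphi+\kappa$ vanishes on $\rho_0+\omega$ and on
the $\rho_i$ with $i\neq0$, and it is non-zero on every $S_i$. It therefore
induces a symmetrizing form on $P^*$.
\end{proof}

\section{Proofs of the main results}
\label{sec:last}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(ii) $\Rightarrow$ (i). The algebra $B$ was discussed in the introduction.
For $P^*(\Delta)$ apply Propositions~\ref{prop:pres} and~\ref{prop:two}.
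Note that none of these algebras can be isomorphic to a preprojective
algebra of another type, since the Gabriel quiver determines the graph.

(i) $\Rightarrow$ (ii). Let $\Lambda$ be socle equivalent to
$P=P(\Delta)$. For $d\geq3$ the assertion follows from
Propositions~\ref{prop:pres} and~\ref{prop:red}. For $d\leq2$ we show that
$\Lambda$ is isomorphic to $P$ or to $B$.

If $d=0$, then $\Delta=\bA_1$ and $\Lambda=\soc\Lambda$, so
$\Lambda\cong K=P$.

If $d=1$, then $\Delta$ is $\bL_1$ or $\bA_2$, and
$\rad\Lambda=\soc\Lambda$ by Lemma~\ref{lem:lift}. Hence $\Lambda$ has
radical square zero, and its quiver is the graph of its Nakayama
permutation. Being connected, this quiver is an oriented cycle with one or
two vertices, respectively. So $\Lambda\cong P$.

If $d=2$, then $\Delta=\bA_3$. By Lemma~\ref{lem:lift}, $\Lambda$ is a
quotient of $KQ$ with $\soc\Lambda=J^2$, and no arrow lies in the socle.
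The only paths of length two beginning with $\bar a_0$ and with $a_1$ are
$\bar a_0a_0$ and $a_1\bar a_1$, respectively. So both are non-zero, and
each spans $\soc(e_1\Lambda)$. After rescaling $a_1$ we have
$\bar a_0a_0+a_1\bar a_1=0$. The Nakayama permutation of $\Lambda$ fixes
the vertex $1$. If it exchanges $0$ and $2$, then
$a_0\bar a_0=\bar a_1a_1=0$, and $\Lambda$ is a quotient of $P$. Otherwise
$a_0a_1=\bar a_1\bar a_0=0$, and $\Lambda$ is a quotient of $B$. All three
algebras have dimension $10$, so $\Lambda\cong P$ or $\Lambda\cong B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The Brauer tree algebra $B$ is symmetric. For special $\Delta$,
Proposition~\ref{prop:pres} gives $\soc(e_iP^*)=e_iP_de_i$, so $P^*$ is
weakly symmetric. The rest is contained in Proposition~\ref{prop:two}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi}
J.~Bia\l kowski,
\emph{Socle deformed preprojective algebras of generalized Dynkin type},
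Colloq. Math. 156 (2019), 165--197.
References are to the version arXiv:1802.04115.

\bibitem{BES1}
J.~Bia\l kowski, K.~Erdmann and A.~Skowro\'nski,
\emph{Deformed preprojective algebras of generalized Dynkin type},
Trans. Amer. Math. Soc. 359 (2007), 2625--2650.

\bibitem{BES2}
J.~Bia\l kowski, K.~Erdmann and A.~Skowro\'nski,
\emph{Deformed preprojective algebras of generalized Dynkin type $\bL_n$:
classification and symmetricity},
J. Algebra 345 (2011), 150--170.

\bibitem{BBK}
S.~Brenner, M.~C.~R.~Butler and A.~D.~King,
\emph{Periodic algebras which are almost Koszul},
Algebr. Represent. Theory 5 (2002), 331--367.

\bibitem{ESk}
K.~Erdmann and A.~Skowro\'nski,
\emph{Periodic algebras},
in: Trends in Representation Theory of Algebras and Related Topics,
Eur. Math. Soc., Z\"urich, 2008, 201--251.

\bibitem{GP}
I.~M.~Gelfand and V.~A.~Ponomarev,
\emph{Model algebras and representations of graphs},
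Funct. Anal. Appl. 13 (1979), 157--166.

\bibitem{HZ}
T.~Holm and A.~Zimmermann,
\emph{Deformed preprojective algebras of type $L$: K\"ulshammer spaces and
derived equivalences},
J. Algebra 346 (2011), 116--146.

\bibitem{Ka}
D.~Kaplan,
\emph{Multiplicative preprojective algebras of Dynkin quivers},
arXiv:2104.08362.

\bibitem{MOV}
A.~Malkin, V.~Ostrik and M.~Vybornov,
\emph{Quiver varieties and Lusztig's algebra},
Adv. Math. 203 (2006), 514--536.

\bibitem{Sch}
T.~Schedler,
\emph{Zeroth Hochschild homology of preprojective algebras over the
integers},
Adv. Math. 299 (2016), 451--542.

\bibitem{SY}
A.~Skowro\'nski and K.~Yamagata,
\emph{Frobenius Algebras I. Basic Representation Theory},
Eur. Math. Soc., Z\"urich, 2011.

\end{thebibliography}

\end{document}
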